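\documentclass[11pt]{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[left=3cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{cond}[lemma]{Condition}

\DeclareMathOperator\E{E}
\DeclareMathOperator\G{G}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\trdeg{trdeg}
\newcommand\m{\mathfrak m}
\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\sN{{}^*\mathbb N}
\newcommand\sZ{{}^*\mathbb Z}

\title[Elements of bounded complexity in Chevalley groups]
{Bounded factorization of elements of bounded complexity in Chevalley groups over polynomial rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove a form of Suslin's factorization theorem in which the number of factors depends neither on the degree, nor on the coefficients, nor on the number of variables. Say that a polynomial has complexity at most $s$ if it can be computed in $s$ steps, where a step is to write down any polynomial of degree at most $s$, to add, to multiply, or to raise to an arbitrary power. Let $\G$ be a simply connected Chevalley--Demazure group scheme with an irreducible root system $\Phi\ne A_1$, realized by matrices.

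\begin{thm*}
For every $s$ there exists $L$ such that for all $m$ the following holds. If the entries of $g\in\G(\Z[X_1,\dots,X_m])$ all have complexity at most $s$, or all have at most $s$ terms, then $g$ is a product of at most $L$ elementary root unipotents.
\end{thm*}

This extends the theorems of Carter--Keller and Tavgen on $\G(\Z)$. It follows from a result on arbitrary systems of equations: a polynomial solution of bounded complexity is a specialization of a solution of bounded degree in a bounded number of variables.
\end{abstract}
\maketitle

\section*{Introduction}

Suslin~\cite{Suslin} proved that $\SL_n(\Z[X_1,\dots,X_m])$ is generated by elementary matrices for $n\ge3$. His main tool was the local-global principle (LGP). It was carried over to Chevalley groups and their congruence subgroups by Abe~\cite{Abe}, Apte--Stepanov~\cite{ApteStep} and Stepanov~\cite{StepCalc}, and Stavrova~\cite{Stavrova} obtained Suslin's theorem for all simply connected Chevalley groups of rank at least~$2$.

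Much less is known about the number of factors. It is bounded over $\Z$ by Carter--Keller~\cite{CK} and Tavgen~\cite{Tavgen}; see~\cite{KPV} for other Dedekind rings of arithmetic type. It is unbounded over $\mathbb C[X]$ by van der Kallen~\cite{vdK}. Whether it is bounded for $\SL_n(\Z[X_1,\dots,X_m])$ is a well-known question, see~\cite{vdK,Shalom}. By~\cite{StepUniloc} this is equivalent to finiteness of the commutator width. A bounded number of operations is known to reduce a matrix to a smaller one, see~\cite{Gvoz} and the references there. The algorithm of Park--Woodburn~\cite{PW} gives a complete factorization over a field, but its length depends on the degree and on the number of variables.

We show that the number of factors is bounded on every set of matrices of bounded complexity (Theorem~\ref{main}). This covers three families:
\begin{itemize}
\item matrices of bounded degree, in any number of variables;
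\item matrices with a bounded number of terms, of any degree and in any number of variables;
\item matrices in $m$ variables computed with a bounded number of additions and any number of multiplications, that is, of bounded additive complexity.
\end{itemize}
The integer coefficients are arbitrary in each case. We do not settle the question for the whole group, and our bounds are not explicit.

The core of the proof is the parametrization principle (Theorems~\ref{union} and~\ref{param}), which has nothing to do with groups. It says that in an ultrapower of $\Z[X_1,X_2,\dots]$ the elements of bounded complexity form a directed union of polynomial rings. For polynomials of bounded degree over a field this is a consequence of the small subalgebra theorem of Ananyan--Hochster~\cite{AH}; we use that theorem in the form given by Erman--Sam--Snowden~\cite{ESS}. In section~\ref{degree} we pass from fields to principal ideal domains, developing the use of derivations in~\cite{ESS}. In sections~\ref{logder} and~\ref{powers} we remove the bound on the degree by the method of Ax~\cite{Ax}. Unlike~\cite{AH}, we do not claim that our generators form regular sequences. In section~\ref{LG} the LGP gives Suslin's theorem over the ultrapower of the coefficient ring.

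The use of infinite products and compactness in questions of bounded generation goes back to van der Kallen~\cite{vdK} and Carter--Keller--Paige, see~\cite{Morris}. Polynomials with a bounded number of terms were studied from the nonstandard point of view by Fuchs--Mantova--Zannier~\cite{FMZ}. Section~\ref{powers} is close in spirit to the theorem of van den Dries~\cite{vdD} that all identities between exponential polynomials are formal.

\section{Notation and preliminaries}\label{notation}

Rings are commutative and unital, and $0\in\N$. We fix a simply connected Chevalley--Demazure group scheme $\G$ with an irreducible root system $\Phi\ne A_1$ and a closed embedding of $\G$ into a general linear group over $\Z$. For a ring $B$ the group $\E(B)\le\G(B)$ is generated by the root unipotents $x_\alpha(b)$, where $\alpha\in\Phi$ and $b\in B$. The \emph{length} of an element is the least number of root unipotents whose product it is. It is infinite outside $\E(B)$.

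Throughout the article the coefficient ring $R$ is subject to the following condition.

\begin{cond}\label{cond}
$R$ is a principal ideal domain of characteristic $0$ with perfect residue fields.
\end{cond}

Examples are $\Z$, a field $k$ of characteristic $0$, and $k[t]$. Put $R[X]=R[X_1,X_2,\dots]$. A polynomial $f\in R[X]$ has \emph{complexity at most $s$} if it is the last member of a sequence of at most $s$ polynomials, each of which
\begin{itemize}
\item has total degree at most $s$, or
\item is the sum or the product of two earlier members, or
\item is the $N$th power of an earlier member for some $N\in\N$.
\end{itemize}

Fix a nonprincipal ultrafilter on $\N$. ``Almost all'' refers to this ultrafilter, and ${}^*B$ denotes the ultrapower of $B$. We work with the domains
$$
D={}^*R\subseteq A={}^*(R[X])
$$
and their fraction fields $K\subseteq F$. The ring $D$ is a B\'ezout domain containing $\sZ$. In particular, finitely generated torsion free $D$-modules are free. For $f\in A$ and $N\in\sN$ the power $f^N$ is defined componentwise. Consider the following $D$-subalgebras of $A$:
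\begin{itemize}
\item $S$ consists of the classes of sequences of bounded degree;
\item $C$ consists of the classes of sequences of bounded complexity;
\item $T$ consists of the classes of sequences with a bounded number of terms.
\end{itemize}
A computation in $s$ steps has only finitely many possible shapes. Hence each element of $C$ is obtained from finitely many elements of $S$ by finitely many additions, multiplications and operations $f\mapsto f^N$ with $N\in\sN$.

Polynomials over $D$, algebraic independence and multiplicative independence are always understood in the ordinary sense, with finite sums and finite exponents. We have $\G(A)={}^*\G(R[X])$. An element of this group lies in $\E(A)$ iff there exists $L\in\N$ such that almost all of its components have length at most $L$.

Let $\Delta$ be the ultrapower of the set of derivations $\sum_jc_j\,\partial/\partial X_j$, where the sum is finite and $c_j\in R$. Elements of $\Delta$ are $D$-linear derivations of $A$, and they extend to $F$. Their common kernel in $F$ is $K$, so $K$ is algebraically closed in $F$. For $f\ne0$, $N\in\sZ$ and $\partial\in\Delta$ we have
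\begin{equation}\label{power}
\partial(f^N)/f^N=N\,\partial f/f.
\end{equation}

The ring $S=\bigoplus_{n\in\N}S_n$ is graded by degree, $S_0=D$, and $\partial S_n\subseteq S_{n-1}$. Let $P^e$ be the $D$-subalgebra generated by $S_1,\dots,S_e$, so that $P^0=D$. It is graded and stable under $\Delta$. For $e\ge1$ put
$$
Q_e=S_e/(S_e\cap P^{e-1}).
$$
Let $\kappa=K$, or $\kappa=D/\pi D$ for a prime element $\pi$ of $R$. Then $S\otimes_D\kappa$ is the graded ultrapower of a polynomial ring in countably many variables over a perfect field. Erman, Sam and Snowden proved that such a ring is itself a polynomial ring, in the following sense.

\begin{lemma}[\cite{ESS}]\label{ESS}
Choose elements of $S_e\otimes_D\kappa$, for $e\ge1$, whose images in $\bigoplus_eQ_e\otimes_D\kappa$ are linearly independent. Then these elements are algebraically independent over $\kappa$.
\end{lemma}

\section{Polynomials of bounded degree}\label{degree}

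To obtain a counterpart of Lemma~\ref{ESS} over $D$ we must show that the modules $Q_e$ are torsion free. Since $D$ is not Noetherian, this cannot be checked over residue fields alone, and we work with coefficients in modules.

In this section unadorned tensor products are taken over $D$. We call a $D$-module $M$ \emph{rational} if it is a vector space over $\Q$. The set $\Delta$ acts on $S\otimes M$ and on $P^e\otimes M$ through the first factor. An element killed by all $\partial\in\Delta$ is called \emph{invariant}.

\begin{lemma}\label{invS}
If $M$ is rational and $n\ge1$, then $S_n\otimes M$ has no nonzero invariant elements.
\end{lemma}

\begin{proof}
Let $h=\sum_{j=1}^rf_j\otimes m_j$ be invariant. Replacing the span of the $f_j$ in each component by its saturation, we may assume that in almost all components $f_1,\dots,f_r$ is a basis of a direct summand of the module of forms of degree $n$.

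Let each of $\lambda_1,\dots,\lambda_r$ be a product of $n$ elements of $\Delta$. Then $\lambda_i(f_j)\in D$ and $\sum_j\lambda_i(f_j)m_j=0$. Hence $\det\bigl(\lambda_i(f_j)\bigr)$ kills all $m_j$. It suffices to show that such determinants generate an ideal containing $(n!)^r$.

Consider one component. If $X^\alpha$ is a monomial of degree $n$, then $\partial^\alpha f$ is $\alpha!$ times the coefficient of $X^\alpha$ in $f$, and $\alpha!$ divides $n!$. So some determinant $a$ is nonzero. Moreover, the $f_j$ are linearly independent modulo every prime $\pi$, so some determinant $a_\pi$ has $\pi$-adic valuation at most that of $(n!)^r$. Applying the Chinese remainder theorem to the coefficients of the derivations, we find a determinant $a'$ with $a'\equiv a_\pi\pmod\pi$ for all $\pi$ dividing $a$. Then $a$, $a'$ and the $a_\pi$ with $\pi\mid n!$ generate an ideal containing $(n!)^r$. The number of these generators is the same in all components, so the conclusion passes to $D$.
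\end{proof}

\begin{lemma}\label{invP}
Let $e\ge1$ and suppose that $Q_1,\dots,Q_e$ are torsion free.
\begin{enumerate}
\item The ring $P^e$ is the directed union of subrings $P^{e-1}[w_1,\dots,w_k]$, where $w_1,\dots,w_k\in S_e$ are algebraically independent over $P^{e-1}$.
\item If $M$ is rational and $n\ge1$, then $P^e_n\otimes M$ has no nonzero invariant elements.
\end{enumerate}
\end{lemma}

\begin{proof}
A finitely generated submodule $Q'\subseteq Q_e$ is free. Lift a basis $\bar w_1,\dots,\bar w_k$ of $Q'$ to $w_1,\dots,w_k\in S_e$. The ring $P^{e-1}[w_1,\dots,w_k]$ depends only on $Q'$, and these rings exhaust $P^e$. The algebra $P^{e-1}\otimes K$ is generated by lifts of bases of $Q_j\otimes K$ for $j<e$. So the $w_i$ are algebraically independent over $P^{e-1}$ by Lemma~\ref{ESS}. This proves~(1).

On each of these polynomial rings consider the map $h\mapsto\sum_i(\partial h/\partial w_i)\otimes\bar w_i$. In the limit we get a $P^{e-1}$-linear derivation
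$$
\delta\colon P^e\to P^e\otimes Q_e,\qquad \delta(w)=1\otimes\bar w\ \text{ for }w\in S_e.
$$
For $\partial\in\Delta$ we have $\delta\partial=(\partial\otimes1)\delta$. Indeed, the difference is a derivation, and both sides vanish on $P^{e-1}$ and on $S_e$, because $\partial S_e\subseteq P^{e-1}$. If $M$ is rational, then the sequence
\begin{equation}\label{exact}
0\to P^{e-1}\otimes M\to P^e\otimes M\xrightarrow{\ \delta\ }P^e\otimes Q_e\otimes M
\end{equation}
is exact. For a fixed $Q'$ this says that a polynomial with coefficients in a $\Q$-vector space is constant if its partial derivatives vanish, and exactness passes to direct limits.

We prove (2) for all $M$ at once, by induction on $e$ and then on $n$. The statement is trivial for $P^0$. Let $h\in P^e_n\otimes M$ be invariant. If $n\le e$, then $P^e_n=S_n$ and Lemma~\ref{invS} applies. If $n>e$, then $\delta h$ is an invariant element of $P^e_{n-e}\otimes(Q_e\otimes M)$. The module $Q_e\otimes M$ is rational, so $\delta h=0$ by induction on $n$. By~(\ref{exact}), $h$ is an invariant element of $P^{e-1}_n\otimes M$, and it vanishes by induction on $e$.
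\end{proof}

\begin{thm}\label{small}
Every finite subset of $S$ lies in a subring $D[u_1,\dots,u_r]$, where $u_1,\dots,u_r\in S$ are algebraically independent over $D$.
\end{thm}

\begin{proof}
By repeated use of Lemma~\ref{invP}(1), it suffices to show that all $Q_e$ are torsion free. Assume this for $Q_1,\dots,Q_{e-1}$ and put $P=P^{e-1}$. Let $f\in S_e$ and $0\ne a\in D$ be such that $af\in P$. We must show that $f\in P$.

Put $M=(D/aD)\otimes_\Z\Q$. The kernel of $P\otimes M\to S\otimes M$ is graded, stable under $\Delta$, and zero in degree $0$. A nonzero homogeneous element of least degree in this kernel would be invariant. So the kernel is zero by Lemma~\ref{invP}(2). It contains the class of $af$, hence $caf\in aP$ for some ordinary positive integer $c$. Thus $cf\in P$.

Up to a unit, $c$ is a finite product of primes of $R$. It remains to check that $\pi h\in P$ implies $h\in P$, for a prime $\pi\in R$ and $h\in S$. The algebra $P/\pi P$ is generated over $D/\pi D$ by lifts of bases of $Q_j/\pi Q_j$ for $j<e$. By Lemma~\ref{ESS} their images in $S/\pi S$ are algebraically independent. Therefore $P/\pi P\to S/\pi S$ is injective, as required.
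\end{proof}

\section{Logarithmic derivatives}\label{logder}

In this section and in Lemma~\ref{step} we fix a tuple $u=(u_1,\dots,u_r)$ of elements of $S$ that is algebraically independent over $D$.

\begin{lemma}\label{jacobian}
The matrix $(\partial u_j)$, where $\partial\in\Delta$ and $1\le j\le r$, has rank $r$ over $F$.
\end{lemma}

\begin{proof}
Otherwise almost all components of $u$ have Jacobian rank less than $r$. Since the characteristic is $0$, such a component defines a map to $\mathbb A^r$ whose image has dimension less than $r$. Restriction to a general affine subspace of dimension $r-1$ does not change the closure of the image. Counting monomials, we get a nonzero polynomial relation whose degree is bounded in terms of $r$ and the degrees of the $u_j$. These relations define a nonzero relation between the $u_j$ over $K$, a contradiction.
\end{proof}

The next lemma is a variant of Ax's inequality~\cite{Ax} and has the same proof. We use the following fact, see~\cite[Lemma~4]{Ax}: if $c_1,\dots,c_k\in K$ are linearly independent over $\Q$ and $\sum_jc_j\,dh_j/h_j=0$ in $\Omega_{F/K}$, then all $h_j$ are algebraic over $K$.

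\begin{lemma}\label{Ax}
Let $K(u)\subseteq F'\subseteq F$ be an intermediate field and let $h_1,\dots,h_k\in F'^{\times}$ be multiplicatively independent modulo $K^\times$. Put
$$
\Lambda=\Bigl\{c\in K^k\ \Big|\ \sum_jc_j\,\partial h_j/h_j=0\ \text{ for all }\partial\in\Delta\Bigr\}.
$$
Then $\trdeg_KF'\ge r+\dim_K\Lambda$.
\end{lemma}

\begin{proof}
The forms $dh_j/h_j\in\Omega_{F/K}$ are linearly independent over $K$. To see this, express the coefficients of a relation in a basis of the additive group they generate, apply the fact above, and recall that $K$ is algebraically closed in $F$.

So a basis of $\Lambda$ gives $K$-linearly independent closed forms $\omega_1,\dots,\omega_l$ whose contractions with all $\partial\in\Delta$ vanish. By Cartan's formula their Lie derivatives along $\partial$ vanish as well. Suppose that $\sum_ia_i\omega_i=0$ is a shortest nontrivial relation over $F$, with one coefficient equal to $1$. Lie derivatives give shorter relations $\sum_i\partial(a_i)\omega_i=0$. Hence all $a_i$ lie in $K$, a contradiction. Thus the $\omega_i$ are linearly independent over $F$.

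Contracting with $\Delta$ and using Lemma~\ref{jacobian}, we see that $du_1,\dots,du_r,\omega_1,\dots,\omega_l$ are linearly independent over $F$. All of them come from $\Omega_{F'/K}$, which has dimension $\trdeg_KF'$.
\end{proof}

\section{Parametrization principle}\label{powers}

Powers of one polynomial satisfy the relations imposed by their exponents. The first lemma gives a set of exponents with no relations.

\begin{lemma}\label{exponents}
Every finite subset of $\sN$ lies in a monoid $\N+\N m_1+\dots+\N m_k$, where $m_j\in\sN$ and $1,m_1,\dots,m_k$ are linearly independent over $\Z$.
\end{lemma}

\begin{proof}
The group $\sZ/\Z$ is totally ordered. In a totally ordered abelian group any finite set of nonnegative elements lies in the monoid generated by finitely many linearly independent positive elements (the Perron--Zariski lemma, see~\cite{Elliott}). Lift these to $m_1,\dots,m_k\in\sN$. Each given number has the form $c+\sum_ja_jm_j$ with $a_j\in\N$ and $c\in\Z$. If all $a_j$ vanish, then $c\ge0$. Subtracting a large ordinary integer from every $m_j$ makes the remaining constants $c$ nonnegative too.
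\end{proof}

A \emph{tower} over $u$ is a sequence $y=(y_1,\dots,y_t)$ in $A$ such that $(u,y)$ is algebraically independent over $D$ and
$$
y_i=f_i^{N_i}\quad\text{for some }f_i\in D[u,y_1,\dots,y_{i-1}]\text{ and }N_i\in\sN.
$$

\begin{lemma}\label{step}
Let $y$ be a tower over $u$, $f\in D[u,y]$ and $N\in\sN$. Then there exists a tower $z$ over $u$ such that $D[u,z]$ contains $D[u,y]$ and $f^N$.
\end{lemma}

\begin{proof}
We may assume that $f\ne0$. Put $B_i=D[u,y_1,\dots,y_i]$ for $0\le i\le t$. Gauss's lemma holds over the B\'ezout domain $D$. So a nonzero element of $B_i$ is a product of an element of $D$ and of primitive polynomials from $B_i$ that are irreducible over $K$. Let $\mathcal B$ be a set of representatives, up to units of $D$, of such factors of $f_1,\dots,f_t,f$, with the variables $y_1,\dots,y_t$ left out. By induction on $i$ we can write
\begin{equation}\label{products}
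y_i=c_i\prod_{b\in\mathcal B\cap B_{i-1}}b^{\,n_{ib}},\qquad
f^N=c\prod_{b\in\mathcal B}b^{\,n_b},
\end{equation}
where $c_i,c\in D$ and $n_{ib},n_b\in\sN$.

First we show that the elements of $\mathcal B$ are independent even for infinite exponents:
\begin{equation}\label{independent}
\text{if }e_b\in\sZ\text{ and }\prod_{b\in\mathcal B}b^{\,e_b}\in K,\text{ then all }e_b=0.
\end{equation}
The $y_i$ and the $b\in\mathcal B$ are nonassociate irreducible elements of $K[u,y]$, so they are multiplicatively independent modulo $K^\times$. Apply Lemma~\ref{Ax} to them with $F'=K(u,y)$. It gives $\dim\Lambda\le t$. By~(\ref{power}), the formulas for the $y_i$ in~(\ref{products}) yield $t$ vectors of $\Lambda$ whose $y$-coordinates form the identity matrix. A relation as in~(\ref{independent}) yields a vector $(e_b)$ of $\Lambda$ whose $y$-coordinates are zero. Hence this vector is zero.

Now, for each $b\in\mathcal B$ apply Lemma~\ref{exponents} to the exponents of $b$ in~(\ref{products}). Let $m_{bj}$ be the resulting numbers and put
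$$
z_{bj}=b^{\,m_{bj}}.
$$
Every power of $b$ occurring in~(\ref{products}) is an ordinary monomial in $b$ and the $z_{bj}$. Let $B'_0=D[u]$, and for $i\ge1$ let $B'_i$ be generated over $D[u]$ by all $z_{bj}$ with $b\in B_{i-1}$. By induction on $i$, formula~(\ref{products}) gives $B_i\subseteq B'_i$. Hence $D[u,z]$ contains $D[u,y]$, in particular $\mathcal B$, and so it contains $f^N$. Order the $z_{bj}$ by the least $i$ with $b\in B_i$. Then each of them is a power of a polynomial in $u$ and the preceding ones.

It remains to prove that $(u,z)$ is algebraically independent. By~(\ref{independent}) and the choice of the $m_{bj}$, the elements $b$ and $z_{bj}$ together are multiplicatively independent modulo $K^\times$. Apply Lemma~\ref{Ax} to them with $F'=K(u,z)$. Let $t'$ be the number of the $z_{bj}$. The equations $\partial z_{bj}/z_{bj}=m_{bj}\,\partial b/b$ give $t'$ linearly independent vectors of $\Lambda$. Thus $\trdeg_KK(u,z)\ge r+t'$, as required.
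\end{proof}

\begin{thm}\label{union}
Every finite subset of $C$ lies in a subring $D[v_1,\dots,v_k]$, where $v_1,\dots,v_k\in C$ are algebraically independent over $D$.
\end{thm}

\begin{proof}
The subset is obtained from a finite subset of $S$ by finitely many additions, multiplications and powers. By Theorem~\ref{small} the latter subset lies in a polynomial ring $D[u]$. Start with the empty tower over $u$ and apply Lemma~\ref{step} each time a power is taken.
\end{proof}

Without ultrapowers this reads as follows.

\begin{thm}[Parametrization Principle]\label{param}
For every $s$ there exists $r$ with the following property. Let $f_1,\dots,f_s\in R[X]$ have complexity at most $s$. Then there are $v_1,\dots,v_r\in R[X]$ of complexity at most $r$ and $p_1,\dots,p_s\in R[Y_1,\dots,Y_r]$ of degree at most $r$ such that $f_j=p_j(v_1,\dots,v_r)$, and every polynomial equation of degree at most $s$ over $R$ satisfied by $(f_1,\dots,f_s)$ is satisfied by $(p_1,\dots,p_s)$.
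\end{thm}

\begin{proof}
Otherwise, for each $i\in\N$ choose a tuple for which $r=i$ does not work. These tuples define $f_1,\dots,f_s\in C$. By Theorem~\ref{union} we have $f_j=p_j(v)$, where $p_j\in D[Y_1,\dots,Y_k]$ and $v\in C^k$ is algebraically independent. For almost all $i$ the $i$th components of $v$ and $p$, completed by dummy variables, meet all requirements for $r=i$ except possibly the last one. So the last one fails for some equation $H_i$ of degree at most $s$. The $H_i$ define a polynomial $H$ over $D$ with $H(p)\ne0$ and $H(p(v))=0$, a contradiction.
\end{proof}

Polynomials with a bounded number of terms need not have bounded complexity, since a monomial may involve many variables. For them there is a simpler argument.

\begin{lemma}\label{sparse}
The ring $T$ is a direct limit of polynomial rings over $D$.
\end{lemma}

\begin{proof}
The ring $T$ is the monoid algebra over $D$ of the ultrapower of the monoid of monomials. This ultrapower is the positive cone of a lattice ordered abelian group. Such a cone is a direct limit of monoids $\N^k$ by the theorem of Effros--Handelman--Shen, see~\cite[Theorem~3.19]{Goodearl}.
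\end{proof}

\section{Suslin's theorem over the ultrapower}\label{LG}

Let $Y=(Y_1,\dots,Y_k)$ be independent variables. We use two known results. The first is the LGP, see~\cite{ApteStep,StepCalc}, and~\cite[Lemma~2.1]{Stavrova} for several variables.

\begin{lemma}\label{LGP}
Let $B$ be a ring and $g\in\G(B[Y])$ with $g(0)=1$. If the image of $g$ lies in $\E(B_\m[Y])$ for every maximal ideal $\m$ of $B$, then $g\in\E(B[Y])$.
\end{lemma}

The second is obtained by applying~\cite[Theorem~1.5]{Stavrova} to one variable at a time.

\begin{lemma}\label{smooth}
Let $B$ be a smooth algebra over a field of characteristic $0$, or over a discrete valuation ring of characteristic $0$ with perfect residue field. Then $\G(B[Y])=\G(B)\E(B[Y])$.
\end{lemma}

\begin{lemma}\label{uniformization}
Let $\m$ be a maximal ideal of $D$. Put $V=D_\m$ and $O=R_{\m\cap R}$. Then the inclusion of a finitely generated $O$-subalgebra $B$ into $V$ factors through a smooth $O$-algebra.
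\end{lemma}

\begin{proof}
Since $D$ is a B\'ezout domain, $V$ is a valuation ring. By Hironaka's theorem there is a blow-up $Z\to\Spec B$ whose generic fibre over $O$ is smooth. The dominant morphism $\Spec V\to\Spec B$ lifts to $Z$ by the valuative criterion of properness. If $\m\cap R=0$, then $O$ is a field and it remains to take an affine neighbourhood of the image of the closed point.

Let $\m\cap R=\pi R\ne0$. Then $\m=\pi D$, and $\bar V=V/\bigcap_n\pi^nV$ is a discrete valuation ring with uniformizer $\pi$. Its residue field is separable over the perfect field $O/\pi O$. By N\'eron's smoothening~\cite[3.6, Proposition~4]{BLR}, after finitely many dilatations with centres in the special fibres the $\bar V$-point of $Z$ lifts to the smooth locus. A point with values in a flat $O$-algebra lifts to a dilatation iff its reduction modulo $\pi$ factors through the centre, and the lift is unique. Since $V/\pi V=\bar V/\pi\bar V$, the $V$-point lifts as well, and its closed point goes to the smooth locus. Take a smooth affine neighbourhood of the image.
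\end{proof}

\begin{cor}\label{SuslinD}
$\G(D[Y])=\G(D)\E(D[Y])$.
\end{cor}

\begin{proof}
Let $g\in\G(D[Y])$ with $g(0)=1$. For a maximal ideal $\m$ the image of $g$ in $\G(D_\m[Y])$ is defined over a finitely generated subalgebra of $D_\m$. By Lemmas~\ref{uniformization} and~\ref{smooth} it lies in $\G(D_\m)\E(D_\m[Y])$. Setting $Y=0$ we see that it lies in $\E(D_\m[Y])$. Now apply Lemma~\ref{LGP}.
\end{proof}

\section{Bounded factorization}

\begin{thm}\label{main}
Let $R$ satisfy condition~\ref{cond}. For every $s$ there exists $L$, depending only on $s$, $R$ and the matrix group $\G$, with the following property. Let $m\in\N$ and $g\in\G(R[X_1,\dots,X_m])$. Suppose that all entries of $g$ have complexity at most $s$, or that all of them have at most $s$ terms. Then $g(0)^{-1}g$ is a product of at most $L$ root unipotents over $R[X_1,\dots,X_m]$.
\end{thm}

\begin{proof}
Extra variables can be set to zero, so we may compute lengths over $R[X]$. Suppose that the statement is false. Then for one of the two hypotheses there are elements $g_i$, $i\in\N$, satisfying it and such that $g_i(0)^{-1}g_i$ has length greater than $i$. They define an element $g$ of $\G(C)$ or of $\G(T)$.

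By Theorem~\ref{union} in the first case and by Lemma~\ref{sparse} in the second, $g$ is the image of an element of $\G(D[Y])$ under a $D$-algebra homomorphism $D[Y]\to A$. By Corollary~\ref{SuslinD} we have $g=he$ with $h\in\G(D)$ and $e\in\E(A)$. Componentwise evaluation at $X=0$ is a retraction $A\to D$. Therefore
$$
g(0)^{-1}g=e(0)^{-1}e\in\E(A).
$$
So there is a common bound for the lengths of almost all $g_i(0)^{-1}g_i$. This contradicts the choice of the $g_i$.
\end{proof}

\begin{cor}\label{integers}
If $R=\Z$ or $R$ is a field of characteristic $0$, then the conclusion of Theorem~\ref{main} holds for $g$ itself.
\end{cor}

\begin{proof}
The length of $g(0)$ is bounded by~\cite{CK,Tavgen} for $R=\Z$, and by the Bruhat decomposition for a field.
\end{proof}

Over $\mathbb C$ the powers in the definition of complexity cannot be replaced by products of arbitrarily many polynomials of bounded degree. Indeed, every element of $\mathbb C[X_1]$ is such a product, while the length is unbounded on $\SL_3(\mathbb C[X_1])$ by~\cite{vdK}. For the same reason $L$ must depend on $s$ in this case.

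The parametrization principle gives the corresponding form of the Quillen--Suslin theorem as well.

\begin{cor}
For every $s$ there exists $r$ such that every idempotent $s\times s$ matrix over $R[X]$ with entries of complexity at most $s$ has the form $hdh^{-1}$, where $d$ is diagonal with entries $0$ and $1$, and the entries of $h$ and $h^{-1}$ have complexity at most $r$.
\end{cor}

\begin{proof}
A sequence of counterexamples defines an idempotent matrix over $C$. By Theorem~\ref{union} its entries lie in a polynomial subring $D[v]\subseteq C$. Finitely generated projective modules over a polynomial ring over a B\'ezout domain are free~\cite{LS}. So the matrix is diagonalized over $D[v]$, and almost all of its components are diagonalized by matrices of bounded complexity, a contradiction.
\end{proof}

\end{document}
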